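\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,mathtools,amsfonts,times,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\pr}[1]{{}^{\vee}\!#1}
\newcommand{\ppr}[1]{{}^{\vee\vee}\!#1}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\sbt}{{\scriptstyle\bullet}}
\newcommand{\Om}{\Omega^{\bullet}}
\newcommand{\BX}{B\mathfrak{X}^{\bullet}}
\newcommand{\HX}{\widehat{H}\mathfrak{X}^{\bullet}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lHom}{{}_{A}\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
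\allowdisplaybreaks

\begin{document}
\title{Hopf Algebroids of Bimodule Connections\\ without Pivotality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghobadi attached Hopf algebroids of bimodule connections, and of flat bimodule connections, to pivotal differential calculi. We remove the pivotality assumptions. If all iterated duals of the bimodules of forms exist, we construct a Hopf algebroid $\HX$ whose modules are flat bimodule connections, and through which every flat Hopf algebroid of connections factors. Conversely, for forms which are finitely generated projective on both sides, any faithfully flat Hopf algebroid of connections forces all these duals to exist. Over von Neumann regular algebras and smooth affine domains, our condition is necessary and sufficient without any flatness assumption. Over every algebra, a twisted form of pivotality turns out to be exactly the condition for an antipode. We also give a calculus, finitely generated projective on both sides, with no Hopf algebroid of connections at all.
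\end{abstract}
\begin{footnotesize}2020 \textit{Mathematics Subject Classification}: Primary 16T99, 58B32; Secondary 16T05, 16D20, 18M05
\end{footnotesize}

\section{Introduction}
Bimodule connections are the connections over a noncommutative algebra $A$ which can be tensored \cite{BM}. Ghobadi \cite{G} showed that, when the space of 1-forms $\Omega^{1}$ is finitely generated projective as a right module, they are the modules over a left bialgebroid $B\X^{1}$. To obtain a Hopf algebroid $H\X^{1}$, he assumes that $\Omega^{1}$ is \emph{pivotal}, meaning that its left and right duals are isomorphic. His Hopf algebroid $\mathcal{D}\X$ of flat connections requires in addition that $\Omega^{2}$ and the wedge product be pivotal [Theorems 4.12 and 5.4 of \cite{G}]. The later treatments known to us \cite{G2,BHM} keep pivotality. Here we remove it, and investigate how much finiteness has to remain.

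We work with a differential graded algebra $\Om$ over $A$, so that first order calculi, second order calculi and calculi of all degrees are treated together. Its flat bimodule connections are the modules over a bialgebroid $\BX$, and a \emph{Hopf algebroid of connections} is a Hopf algebroid $H$ with a morphism $\BX\to H$. We call $\Om$ \emph{totally dualizable} if all iterated left and right duals of each $\Omega^{n}$ exist. This is a property rather than a choice of structure, and it does not involve $d$ or $\wedge$. Our results are as follows.
\begin{enumerate}[(I)]
\item Every totally dualizable $\Om$ has a canonical Hopf algebroid of connections $\HX$ (Theorem \ref{THopf}). Every flat Hopf algebroid of connections factors uniquely through it (Theorem \ref{TUniv}). In the pivotal case, $H\X^{1}$ and $\mathcal{D}\X$ are quotients of our construction, and can be proper quotients.
\item Let $A$ be arbitrary and the $\Omega^{n}$ finitely generated projective on both sides. If a faithfully flat Hopf algebroid of connections exists, then $\Om$ is totally dualizable (Theorem \ref{TUniv}).
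\item If $A$ is von Neumann regular, or a commutative regular domain of finite dimension, then some Hopf algebroid of connections exists if and only if $\Om$ is totally dualizable (Theorem \ref{TExact}).
\item In the setting of (II), a Hopf algebroid of invertible connections with an antipode exists if and only if $\Om$ is pivotal up to an automorphism of $A$, compatibly with $d$ and $\wedge$. Such structures classify the antipodes of $\HX$ (Theorem \ref{TAnti}). This extends the antipode criteria in Theorems 4.13 and 5.5 of \cite{G}.
\end{enumerate}

One would like to drop pivotality with nothing in its place, asking only that $\Omega^{1}$ be finitely generated projective on both sides. Example \ref{EFree} shows that this is impossible. The other examples in Section \ref{SEx} show that the flatness assumptions in (I) and (II) cannot be omitted, and that the converse of (II) fails for some $A$. In particular, (III) does not extend to all algebras. For an arbitrary algebra we have an exact criterion only for Hopf algebroids with an antipode. For the other classes we prove the implications above and no more.

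Several ingredients are known. Adjoining the inverses of infinitely many successive transposes goes back to the free Hopf algebras of Takeuchi and Manin \cite{Tak,Man}. The need for such an infinite process is pointed out in Section 4.1 of \cite{G}, as the reason for passing to pivotal calculi. That a monoidal functor from a rigid category to bimodules gives a Hopf algebroid belongs to Tannaka theory \cite{Hai,Shi}. Propositions \ref{PBial} and \ref{PClosed} are instances of Shimizu's form of this result \cite{Shi}, see also \cite{G2}, and we include short proofs. To apply them to connections we use the jet algebra of $\Om$, which is Positselski's quasi-differential ring \cite{Pos}. For the relation between jets and bimodule connections, see \cite{MS}. Further attributions accompany Lemmas \ref{LFlat}, \ref{LReg} and \ref{LAnti}.

In Section \ref{SPre} we fix conventions, and in Section \ref{SBial} we construct $\BX$. Section \ref{SHopf} contains the proofs of (I), (II) and (III), and Section \ref{SAnti} that of (IV).

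\section{Preliminaries}\label{SPre}
\textbf{Notation.} We fix a field $\K$ and a nonzero $\K$-algebra $A$, write $\otimes$ for $\otimes_{A}$, and put $V^{*}=\Hom_{\K}(V,\K)$. The spaces of right and left $A$-linear maps are $\Hom_{A}$ and $\lHom$. We abbreviate finitely generated projective to \emph{fgp}, and call a bimodule \emph{biprojective} if it is fgp on each side. In composites we suppress $\otimes$ and write $X$ for $\id_{X}$. The \emph{mirror} of a statement is obtained by reversing all tensor products, that is, by passing to $A^{op}$ and to co-opposite bialgebroids. Sums over dual bases are implicit.

\subsection{Duals and Intertwinings}
A right fgp bimodule $P$ has a left dual $\pr{P}=\Hom_{A}(P,A)$, which is left fgp, with $\ev:\pr{P}\otimes P\to A$ and $\coev:A\to P\otimes\pr{P}$. A left fgp bimodule has a right dual $P^{\vee}=\lHom(P,A)$.

\begin{defi}
A bimodule $P$ is \emph{totally dualizable} if there are bimodules $P_{n}$, $n\in\mathbb{Z}$, such that $P_{0}=P$ and $P_{n+1}$ is a left dual of $P_{n}$ for all $n$. Equivalently, $P$ and all its iterated duals are biprojective.
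\end{defi}
A pivotal bimodule is totally dualizable, with $P_{n+2}\cong P_{n}$.

A $P$\emph{-intertwining} on a bimodule $M$ is a bimodule map $\sigma:M\otimes P\to P\otimes M$. For $P$ right fgp, its \emph{mate} is the bimodule map $\sigma^{\flat}:\pr{P}\otimes M\to M\otimes\pr{P}$ determined by either of the equations
\begin{equation}\label{EqMate}
(M\,\ev)(\sigma^{\flat}P)=(\ev\,M)(\pr{P}\,\sigma),\qquad (P\,\sigma^{\flat})(\coev\,M)=(\sigma\,\pr{P})(M\,\coev).
\end{equation}
Taking mates is a bijection. It respects morphisms and tensor products in the variable $M$, and transposition of morphisms in the variable $P$.

\begin{defi}
For $P$ totally dualizable, a $P$-intertwining $\sigma$ on $M$ is \emph{totally invertible} if there are $P_{n}$-intertwinings $\sigma_{P_{n}}$ on $M$ such that $\sigma_{P_{0}}=\sigma$ and $\sigma_{P_{n+1}}$ is inverse to $(\sigma_{P_{n}})^{\flat}$ for all $n\in\mathbb{Z}$.
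\end{defi}
Each $\sigma_{P_{n}}$ is then invertible and determined by $\sigma$. A bimodule map which commutes with two such intertwinings commutes with all the associated $\sigma_{P_{n}}$.

\subsection{Bialgebroids and Hopf Algebroids}
We use the conventions of Section 2.1 of \cite{G}. A left bialgebroid $H$ is in particular a ring over $A^{e}=A\otimes_{\K}A^{op}$, and $a,\ov{a}\in H$ denote the two images of $a\in A$. A left $H$-module, $H$ included, is a bimodule by $amb=a\ov{b}m$. We call $H$ a \emph{Hopf algebroid} if both maps
\begin{align*}
\beta&:H\otimes_{A^{op}}H\to H\otimes H,& h\otimes g&\mapsto h_{(1)}\otimes h_{(2)}g,\\
\vartheta&:H\odot H\to H\otimes H,& h\odot g&\mapsto h_{(1)}g\otimes h_{(2)}
\end{align*}
are bijective. Their domains are balanced by $h\ov{a}\otimes g=h\otimes\ov{a}g$ and $ha\odot g=h\odot ag$.

We use two theorems of Schauenburg \cite{Sch1,Sch2}, see also \cite{BLV}. First, bialgebroid structures on an $A^{e}$-ring correspond to monoidal structures on its left modules for which the forgetful functor to bimodules is strict monoidal. Morphisms of bialgebroids then correspond to strict monoidal functors which preserve underlying bimodules. Second, a bialgebroid is a Hopf algebroid if and only if the forgetful functor preserves both inner homs.

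With $h_{+}\otimes h_{-}=\beta^{-1}(h\otimes 1)$, Proposition 3.7 of \cite{Sch2} gives
\begin{gather}
(a\ov{b})_{+}\otimes(a\ov{b})_{-}=a\otimes b,\qquad h_{+}h_{-}=\epsilon(h),\qquad h_{+}\ov{\epsilon(h_{-})}=h,\label{EqT1}\\
(hg)_{+}\otimes(hg)_{-}=h_{+}g_{+}\otimes g_{-}h_{-},\qquad \ov{a}h_{+}\otimes h_{-}=h_{+}\otimes h_{-}\ov{a},\label{EqT2}\\
h_{(1)+}\otimes h_{(1)-}h_{(2)}=h\otimes 1,\qquad h_{+}\otimes h_{-(1)}\otimes h_{-(2)}=h_{++}\otimes h_{-}\otimes h_{+-}.\label{EqT3}
\end{gather}
An \emph{antipode} \cite{BS} is an anti-automorphism $S$ of the algebra $H$ with $S(\ov{a})=a$ and
\begin{align}
S(h_{(1)})_{(1)}h_{(2)}\otimes S(h_{(1)})_{(2)}&=1\otimes S(h),\label{EqS1}\\
S^{-1}(h_{(2)})_{(1)}\otimes S^{-1}(h_{(2)})_{(2)}h_{(1)}&=S^{-1}(h)\otimes 1.\label{EqS2}
\end{align}
A bialgebroid with an antipode is a Hopf algebroid, and
\begin{equation}\label{EqSplus}
h_{+}\otimes h_{-}=S^{-1}(S(h)_{(2)})\otimes S(h)_{(1)}.
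\end{equation}

\begin{defi}
A Hopf algebroid $H$ is
\begin{enumerate}[(I)]
\item \emph{flat} if it is flat under left multiplication by $A$ and by $A^{op}$;
\item \emph{faithfully flat} if it is faithfully flat under left and right multiplication by each of $A$ and $A^{op}$;
\item \emph{ample} if some left $H$-module is an injective cogenerator both as a left and as a right $A$-module.
\end{enumerate}
\end{defi}
Condition (II) is the standing assumption of \cite{HS}. If a right $H$-module $N$ is faithfully flat over $A$ and over $A^{op}$, then $N^{*}$ shows that $H$ is ample. Taking $N=H$, we see that (II) implies (III).

\subsection{Connections}
Let $(\Om,\wedge,d)$ be a differential graded algebra, or DGA, with $\Omega^{0}=A$. We do not assume that $A$ and $dA$ generate it. Consider a bimodule $M$ with intertwinings $\sigma_{\Omega^{n}}$, where $\sigma_{\Omega^{0}}=\id$, and a linear map $\nabla:M\to\Omega^{1}\otimes M$ with $\nabla(am)=da\otimes m+a\nabla m$. On $\Om\otimes M$ put
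\[(\omega\otimes m)\cdot\rho=\omega\wedge\sigma(m\otimes\rho),\qquad \nabla(\omega\otimes m)=d\omega\otimes m+(-1)^{|\omega|}\omega\wedge\nabla m.\]
We call $(M,\nabla,\sigma)$ a \emph{flat bimodule connection} if
\begin{equation}\label{EqCnc}
(m\cdot\omega)\cdot\rho=m\cdot(\omega\wedge\rho),\qquad \nabla(m\cdot\omega)=(\nabla m)\cdot\omega+m\cdot d\omega,\qquad\nabla^{2}m=0
\end{equation}
for all $m\in M$ and $\omega,\rho\in\Om$. These form a category $\mathcal{F}(\Om)$, whose morphisms are the bimodule maps commuting with $\nabla$ and $\sigma$.

A first order calculus is a DGA with $\Omega^{n}=0$ for $n\geq2$, and $\mathcal{F}(\Om)$ is then the category of all left bimodule connections. If $\Omega^{n}=0$ for $n\geq 3$, then (\ref{EqCnc}) gives the flat extendable bimodule connections of Section 5 of \cite{G}, including the additional condition imposed there. We call $\Om$ right fgp, biprojective or totally dualizable if every $\Omega^{n}$ is so.

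\section{Bialgebroids Representing Flat Connections}\label{SBial}
We encode the differential by bimodule maps. Connections then become intertwinings, and compatibility with $d$ becomes naturality.

\subsection{Intertwinings with a Diagram}
\begin{defi}
A \emph{diagram} $\mathbf{P}$ is a family of right fgp bimodules, its \emph{vertices}, with a family of bimodule maps, its \emph{arrows}, between \emph{words}. A word is a tensor product of vertices, the empty word being $A$. An object of $\Z(\mathbf{P})$ is a bimodule $M$ with an intertwining $\sigma^{M}_{P}$ for each vertex $P$, such that
\[(fM)\sigma^{M}_{W}=\sigma^{M}_{W'}(Mf)\qquad\text{for every arrow }f:W\to W'.\]
Here $\sigma_{A}=\id$ and $\sigma_{W\otimes W'}=(W\sigma_{W'})(\sigma_{W}W')$. Morphisms are bimodule maps commuting with the intertwinings.
\end{defi}
This category is monoidal, with $\sigma^{A}_{P}=\id$ and $\sigma^{M\otimes N}_{P}=(\sigma_{P}^{M}N)(M\sigma^{N}_{P})$.

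\begin{prop}\label{PBial}
The monoidal category $\Z(\mathbf{P})$ is the category of left modules over a bialgebroid $B(\mathbf{P})$.
\end{prop}
\begin{proof}
Give $\pr{P}\otimes_{\K}P$ the $A^{e}$-bimodule structure
\begin{equation}\label{EqGen}
a\ov{a'}(x,p)b\ov{b'}=(axb,b'pa'),
\end{equation}
and form the tensor ring over $A^{e}$ of the sum of these spaces over all vertices. By Theorem 3.3 of \cite{G}, its modules are bimodules with an intertwining for each vertex, where
\[(x,p)m=(\ev\,M)(x\otimes\sigma_{P}(m\otimes p)).\]
This formula extends to words if we put $(x'\otimes x,p\otimes p')=(x',p')(x,p)$, and $(a,b)=a\ov{b}$ for the empty word. The condition for an arrow $f:W\to W'$ then says that $(\pr{f}(x),w)$ and $(x,f(w))$ act equally, for $x\in\pr{W'}$ and $w\in W$. Let $B(\mathbf{P})$ be the quotient by these relations. It is a bialgebroid by Schauenburg's first theorem.
\end{proof}

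\subsection{The Jet Diagram}
Let $\Om$ be right fgp. Form the graded algebra $J^{\bullet}$ by adjoining to $\Om$ an element $D$ of degree one, subject to
\begin{equation}\label{EqJet}
D\omega-(-1)^{|\omega|}\omega D=d\omega,\qquad D^{2}=0.
\end{equation}
This is the graded smash product with $\K[D]/(D^{2})$, so $J^{n}=\Omega^{n}\oplus D\Omega^{n-1}$ as right modules. The inclusion $\iota$ and the map $\pi(\omega+D\rho)=\rho$ give exact sequences of bimodules
\begin{equation}\label{EqSeq}
0\longrightarrow\Omega^{n}\overset{\iota}{\longrightarrow}J^{n}\overset{\pi}{\longrightarrow}\Omega^{n-1}\longrightarrow0.
\end{equation}
The \emph{jet diagram} $\mathbf{J}$ has vertices $\Omega^{n}$ and $J^{n}$ for $n\geq1$. Its arrows are the maps $\iota$ and $\pi$ and the products $J^{m}\otimes J^{n}\to J^{m+n}$. We read $\Omega^{0}$ as the empty word.

\begin{thm}\label{TJet}
There is an isomorphism $\Z(\mathbf{J})\cong\mathcal{F}(\Om)$ which preserves underlying bimodules and the maps $\sigma_{\Omega^{n}}$. It identifies the tensor product of $\Z(\mathbf{J})$ with the usual tensor product of connections.
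\end{thm}
\begin{proof}
Let $M$ be in $\Z(\mathbf{J})$. Compatibility with the products says that $(j\otimes m)\cdot j'=j\sigma(m\otimes j')$ makes $J^{\bullet}\otimes M$ a graded $J^{\bullet}$-bimodule. Compatibility with $\iota$ says that this extends the right action of $\Om$ on the subspace $\Om\otimes M$ given by the $\sigma_{\Omega^{n}}$. In particular, the first equation of (\ref{EqCnc}) holds. Compatibility with $\pi:J^{1}\to A$ says that
\begin{equation}\label{EqmD}
m\cdot D=D\otimes m-\nabla m
\end{equation}
for a unique linear map $\nabla:M\to\Omega^{1}\otimes M$.

Now take any maps $\sigma_{\Omega^{n}}$ satisfying the first equation of (\ref{EqCnc}), and any linear $\nabla$. Then $J^{\bullet}\otimes M=J^{\bullet}\otimes_{\Om}(\Om\otimes M)$ is a $J^{\bullet}$-$\Om$-bimodule. We determine when (\ref{EqmD}) extends this to a $J^{\bullet}$-bimodule structure. Since
\[(am)\cdot D-a(m\cdot D)=da\otimes m+a\nabla m-\nabla(am),\]
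formula (\ref{EqmD}) extends to a left $J^{\bullet}$-linear operator exactly when $\nabla$ is a left connection. In that case $e\cdot D=(-1)^{n}(De-\nabla e)$ for $e\in\Omega^{n}\otimes M$. Therefore
\begin{align*}
(m\cdot D)\cdot\omega-(-1)^{|\omega|}(m\cdot\omega)\cdot D&=\nabla(m\cdot\omega)-(\nabla m)\cdot\omega,\\
(m\cdot D)\cdot D&=-\nabla^{2}m.
\end{align*}
By left linearity, the relations (\ref{EqJet}) hold for the right action exactly when the last two equations of (\ref{EqCnc}) hold. Compatibility with $\pi$ in all degrees is then automatic, because $(\pi M)(m\cdot D\rho)=m\cdot\rho$.

This gives a bijection on objects, and the morphisms agree by (\ref{EqmD}). Evaluating $\sigma_{J^{1}}^{M\otimes N}$ on $m\otimes n\otimes D$ gives $\nabla_{M\otimes N}=\nabla_{M}N+(\sigma^{M}_{\Omega^{1}}N)(M\nabla_{N})$. For the unit object, $aD=Da-da$ gives $\nabla=d$.
\end{proof}

We put $\BX=B(\mathbf{J})$. For a first order calculus, with $\X^{1}=\pr{\Omega^{1}}$, this is the bialgebroid $B\X^{1}$ of Theorem 3.5 of \cite{G}, since it has the same monoidal category of modules. That algebra is generated over $A^{e}$ by $\X^{1}\otimes_{\K}\Omega^{1}$ and $\X^{1}$, subject to (\ref{EqGen}) and
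\begin{equation}\label{EqBX}
a\sbt x=ax,\qquad x\sbt a=xa+\ev(x\otimes da),\qquad x\sbt\ov{a}=\ov{a}\sbt x+(x,da),
\end{equation}
where $\sbt$ distinguishes its product from the actions of $A$ on $\X^{1}$.

\begin{defi}
A \emph{Hopf algebroid of connections} for $\Om$ is a Hopf algebroid $H$ over $A$ with a bialgebroid morphism $\BX\to H$. It is \emph{invertible} if $\sigma^{M}_{\Omega^{n}}$ is bijective for every $n$ and every $H$-module $M$.
\end{defi}

\section{Hopf Algebroids for Totally Dualizable Calculi}\label{SHopf}
\subsection{The Hopf Algebroid $\HX$}
Let $\mathbf{P}$ be a diagram with totally dualizable vertices. Enlarge it to a diagram $\widehat{\mathbf{P}}$ by adding all duals $P_{n}$ of each vertex $P$, together with all the maps $\ev:P_{n+1}\otimes P_{n}\to A$ and $\coev:A\to P_{n}\otimes P_{n+1}$. By (\ref{EqMate}), compatibility with these two arrows reads
\[(\sigma_{P_{n}})^{\flat}\sigma_{P_{n+1}}=\id,\qquad\sigma_{P_{n+1}}(\sigma_{P_{n}})^{\flat}=\id.\]
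Thus $\Z(\widehat{\mathbf{P}})$ is the full monoidal subcategory of $\Z(\mathbf{P})$ on which all $\sigma_{P}$ are totally invertible.

\begin{prop}\label{PClosed}
The bialgebroid $B(\widehat{\mathbf{P}})$ is a Hopf algebroid.
\end{prop}
\begin{proof}
Let $M,N$ be in $\Z(\widehat{\mathbf{P}})$, put $E=\Hom_{A}(M,N)$, and let $\varepsilon:E\otimes M\to N$ be evaluation. A word $W$ is right fgp, so $W\otimes E\cong\Hom_{A}(M,W\otimes N)$. Hence $g\mapsto(W\varepsilon)(gM)$ is a bijection from bimodule maps $Y\to W\otimes E$ to bimodule maps $Y\otimes M\to W\otimes N$. As $\sigma^{M}_{W}$ is invertible, there is a unique $\sigma^{E}_{W}$ with
\begin{equation}\label{EqInner}
(W\varepsilon)(\sigma^{E}_{W}M)(E\sigma^{M}_{W})=\sigma^{N}_{W}(\varepsilon W).
\end{equation}
The identity satisfies this equation for $A$, and $(W\sigma^{E}_{W'})(\sigma^{E}_{W}W')$ satisfies it for $W\otimes W'$. So the $\sigma^{E}_{W}$ are the extensions to words of the maps for the vertices.

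Let $f:W\to W'$ be an arrow. The injective operation $g\mapsto(W'\varepsilon)(gM)(E\sigma^{M}_{W})$ sends $(fE)\sigma^{E}_{W}$ to $(fN)\sigma^{N}_{W}(\varepsilon W)$. Since $M$ is compatible with $f$, it sends $\sigma^{E}_{W'}(Ef)$ to $\sigma^{N}_{W'}(Nf)(\varepsilon W)$. The results agree since $N$ is compatible with $f$. Therefore $E$ lies in $\Z(\widehat{\mathbf{P}})$.

Let $X$ be another object, $u:X\to E$ a bimodule map and $\tilde{u}=\varepsilon(uM)$. The injective operation $g\mapsto(W\varepsilon)(gM)(X\sigma^{M}_{W})$ sends $\sigma^{E}_{W}(uW)$ to $\sigma^{N}_{W}(\tilde{u}W)$, and $(Wu)\sigma^{X}_{W}$ to $(W\tilde{u})\sigma^{X\otimes M}_{W}$. So $u$ is a morphism exactly when $\tilde{u}$ is, and $E$ is an inner hom in $\Z(\widehat{\mathbf{P}})$.

All words are also left fgp. The mirror argument, applied to the inverses of the intertwinings, therefore lifts $\lHom(M,N)$. Schauenburg's second theorem completes the proof.
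\end{proof}

\begin{lemma}\label{LExt}
Let $0\to X\to Y\to Z\to0$ be an exact sequence of bimodules with $X,Z$ totally dualizable. Then $Y$ is totally dualizable. If $\sigma_{X},\sigma_{Y},\sigma_{Z}$ are intertwinings on $M$ compatible with the sequence, and $\sigma_{X},\sigma_{Z}$ are totally invertible, then so is $\sigma_{Y}$.
\end{lemma}
\begin{proof}
The sequence splits on each side. So $Y$ is biprojective, both dual sequences are exact, and the first claim follows by induction. The resulting sequences remain exact after tensoring with $M$ on either side. By the five lemma $\sigma_{Y}$ and $(\sigma_{Y})^{\flat}$ are invertible. The inverses of the three mates are compatible with the sequence of left duals, so we can iterate. The mirror argument, starting from $\sigma_{Y}^{-1}$, treats the right duals.
\end{proof}

\begin{thm}\label{THopf}
Let $\Om$ be totally dualizable. There is an invertible Hopf algebroid of connections $\HX$ whose left modules form the full subcategory of $\mathcal{F}(\Om)$ on which every $\sigma_{\Omega^{n}}$ is totally invertible.
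\end{thm}
\begin{proof}
By Lemma \ref{LExt} and (\ref{EqSeq}), the $J^{n}$ are totally dualizable, and total invertibility of all $\sigma_{\Omega^{n}}$ implies that of all $\sigma_{J^{n}}$. Put $\HX=B(\widehat{\mathbf{J}})$ and apply Theorem \ref{TJet} and Proposition \ref{PClosed}.
\end{proof}

For a first order calculus we write $\widehat{H}\X^{1}$, and the description of its modules gives a presentation. Let $P=\Omega^{1}$. For each $n$, write the coevaluations of $P_{n}$ and $P_{n+1}$ as $p_{i}\otimes p^{i}$ and $q_{j}\otimes q^{j}$. Then $\widehat{H}\X^{1}$ is obtained from $B\X^{1}$ by adjoining the spaces $P_{n+1}\otimes_{\K}P_{n}$ for $n\neq0$, subject to (\ref{EqGen}) and
\begin{equation}\label{EqPres}
(q_{j},p)(q^{j},x)=\ov{\ev(x\otimes p)},\qquad(y,p^{i})(x,p_{i})=\ev(y\otimes x)
\end{equation}
for all $n\in\mathbb{Z}$, $p\in P_{n}$, $x\in P_{n+1}$ and $y\in P_{n+2}$.

\subsection{Universal Property and Necessity of the Duals}
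Let $H$ be a Hopf algebroid. A \emph{half-braiding} on a bimodule $P$ is a family of $P$-intertwinings $\sigma^{M}$, natural in the left $H$-module $M$, with $\sigma^{A}=\id$ and $\sigma^{M\otimes N}=(\sigma^{M}N)(M\sigma^{N})$. We do not assume invertibility. A Hopf algebroid of connections gives a half-braiding on each $\Omega^{n}$. The mate of a half-braiding is a mirror half-braiding, and so is its inverse when it exists.

For projective or faithfully flat $H$, the next lemma is the known regularity of comodules \cite{CGK,HS}. We also need it for individual modules over a Hopf algebroid which is not flat.

\begin{lemma}\label{LFlat}
Let $\sigma$ be a half-braiding on $P$. Then $\sigma^{M}$ is bijective for every $H$-module $M$ which is flat as a right $A$-module. If $H$ is flat, every $\sigma^{M}$ is bijective.
\end{lemma}
\begin{proof}
Put $\delta(p)=\sigma^{H}(1\otimes p)=p_{(0)}\otimes p_{(1)}$. Naturality gives $\sigma^{M}(m\otimes p)=p_{(0)}\otimes p_{(1)}m$. The other two axioms give $(P\epsilon)\delta=\id$ and $(\delta H)\delta=(P\Delta)\delta$. Hence
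\begin{equation}\label{EqCofree}
0\longrightarrow P\overset{\delta}{\longrightarrow}P\otimes H\xrightarrow{\ \delta H-P\Delta\ }P\otimes H\otimes H
\end{equation}
comes from an equaliser of right $A$-modules which is split by $P\epsilon$ and $PH\epsilon$. It is exact, and stays exact under $-\otimes M$.

For a right $A$-module $X$, let $A$ act on the left of $X\otimes H$ by $a*(x\otimes h)=x\otimes h\ov{a}$. Since $\delta(ap)=p_{(0)}\otimes p_{(1)}\ov{a}$ and $\Delta(h\ov{a})=h_{(1)}\otimes h_{(2)}\ov{a}$, the sequence (\ref{EqCofree}) is left linear for these actions. So it stays exact under $M\otimes-$ when $M$ is right flat. The maps
\[M\otimes(X\otimes H)\to X\otimes H\otimes M,\qquad m\otimes x\otimes h\mapsto x\otimes h_{(1)}\otimes h_{(2)}m,\]
are bijective, being $X\otimes(\beta\otimes_{H}M)$. By coassociativity, $\sigma^{M}$ and these maps for $X=P$ and $X=P\otimes H$ form a morphism between the two exact sequences. Thus $\sigma^{M}$ is bijective.

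If $H$ is flat, this applies to free $H$-modules. Both sides of $\sigma^{M}$ are right exact in $M$, which gives the last claim.
\end{proof}

We recall two facts from Section I.13 of \cite{St}. A left module $P$ is finitely presented if and only if the canonical map $A^{\Lambda}\otimes P\to P^{\Lambda}$ is bijective for every set $\Lambda$. If $A$ is left coherent, then every $A^{\Lambda}$ is a flat right module.

\begin{lemma}\label{LFP}
Let $\sigma$ be a half-braiding on a right fgp bimodule $P$. If $\sigma$ is invertible, or if $A$ is left coherent, then $P$ is finitely presented as a left module.
\end{lemma}
\begin{proof}
The product $A^{\Lambda}$ is an $H$-module, and $P\otimes A^{\Lambda}=P^{\Lambda}$. Naturality for the projections identifies $\sigma^{A^{\Lambda}}$ with the canonical map $A^{\Lambda}\otimes P\to P^{\Lambda}$. It is bijective by assumption or by Lemma \ref{LFlat}.
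\end{proof}

The next lemma produces one further dual, and reproduces its own hypotheses.

\begin{lemma}\label{LStep}
Let $H$ be ample and let $\sigma$ be an invertible half-braiding on a biprojective bimodule $P$. Then $Q=\pr{P}$ is biprojective and $\sigma^{\flat}$ is invertible.
\end{lemma}
\begin{proof}
Let $I$ be an $H$-module as in the definition of ample, and write $[X,Y]=\lHom(X,Y)$. For an $H$-module $M$, the inner hom $E=[M,I]$ is an $H$-module and evaluation $\varepsilon:M\otimes E\to I$ is $H$-linear. Hence
\begin{equation}\label{EqEv}
\sigma^{I}(\varepsilon P)=(P\varepsilon)(\sigma^{M}E)(M\sigma^{E}).
\end{equation}
Since $P$ is biprojective and $\sigma^{I}$ is invertible, there are bijections
\begin{align*}
\alpha&:E\otimes P\cong[M,I\otimes P]\cong[M,P\otimes I]\cong[Q\otimes M,I],\\
\gamma&:P\otimes E\cong[Q,E]\cong[M\otimes Q,I],
\end{align*}
given by
\begin{align*}
\alpha(u)(x\otimes m)&=(\ev\,I)\big(x\otimes\sigma^{I}(\varepsilon P)(m\otimes u)\big),\\
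\gamma(p\otimes e)(m\otimes x)&=e\big(m\,\ev(x\otimes p)\big).
\end{align*}
By (\ref{EqEv}) and the first equation of (\ref{EqMate}), we have $\alpha(u)=\gamma(\sigma^{E}(u))\circ(\sigma^{M})^{\flat}$. As $\sigma^{E}$ is bijective, so is the map $[M\otimes Q,I]\to[Q\otimes M,I]$ induced by $(\sigma^{M})^{\flat}$. Since $I$ is an injective cogenerator, $(\sigma^{M})^{\flat}$ is bijective.

The mirror of Lemma \ref{LFP} now shows that the left fgp bimodule $Q$ is finitely presented as a right module. On left $A$-modules we also have
\[[Q\otimes-,I]\cong[-,P\otimes I]\cong[-,I\otimes P].\]
Since $P$ is left fgp, the left module $I\otimes P$ is a summand of a finite sum of copies of $I$, and so is injective. Therefore $[Q\otimes-,I]$ is exact, and hence so is $Q\otimes-$. Being flat and finitely presented, the right module $Q$ is fgp.
\end{proof}

\begin{thm}\label{TUniv}
Let $\Om$ be biprojective and let $\phi:\BX\to H$ be a Hopf algebroid of connections.
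\begin{enumerate}[(I)]
\item If $\Om$ is totally dualizable and $H$ is flat, then $\phi$ factors uniquely through a bialgebroid morphism $\HX\to H$.
\item If $H$ is invertible and ample, then $\Om$ is totally dualizable and $\phi$ factors uniquely in the same way. This applies whenever $H$ is faithfully flat.
\end{enumerate}
\end{thm}
\begin{proof}
Let $P=\Omega^{n}$, with its half-braiding $\sigma$. In case (I), all half-braidings and mirror half-braidings are invertible, by Lemma \ref{LFlat} and its mirror. So $(\sigma^{\flat})^{-1}$ is a half-braiding on $P_{1}$, and we can repeat the step. In the other direction, the family whose mate is $\sigma^{-1}$ is a half-braiding on $P_{-1}$, and we can again repeat. Thus every $\sigma^{M}$ is totally invertible.

In case (II), Lemma \ref{LStep} shows that $P_{1}$ is biprojective with the invertible half-braiding $(\sigma^{\flat})^{-1}$. Induction treats all $P_{k}$ with $k>0$, and the mirror lemma, starting from $\sigma^{-1}$, treats $k<0$. So $P$ is totally dualizable and every $\sigma^{M}$ is totally invertible. A faithfully flat $H$ is ample, and is invertible by Lemma \ref{LFlat}.

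In both cases, restriction along $\phi$ takes values in the full monoidal subcategory of Theorem \ref{THopf}. This is the required unique factorisation.
\end{proof}

\subsection{Regular Base Algebras}
For smooth varieties, the following lemma is due to Van den Bergh [Section 3.1 of \cite{VdB}], whose depth argument we adapt. Regular commutative rings are understood to be noetherian.

\begin{lemma}\label{LReg}
Let $A$ be a commutative regular domain of finite Krull dimension. A bimodule $P$ which is finitely generated on both sides and projective on one side is totally dualizable.
\end{lemma}
\begin{proof}
Assume that $P\neq0$ is right projective, the other case being symmetric. Let $C$ be the image of $A\otimes_{\K}A$ in $\End_{\K}(P)$, and let $l,r:A\to C$ be the two actions. The commutative ring $C$ embeds in the endomorphisms of $P$ over either action, so $l$ and $r$ are finite.

A minimal prime $\mathfrak{p}$ of $C$ is associated to $P$, which is torsion free over $r$. Hence $r:A\to C/\mathfrak{p}$ is injective and $\dim C/\mathfrak{p}=\dim A$. It follows that the finite map $l:A\to C/\mathfrak{p}$ is injective as well. For any prime $\mathfrak{Q}$ of $C$, flatness over $r$, incomparability, and going down over the normal domain $A$ give in turn
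\[\mathrm{depth}\,P_{\mathfrak{Q}}\ \geq\ \mathrm{ht}\,r^{-1}(\mathfrak{Q})\ \geq\ \mathrm{ht}\,\mathfrak{Q}\ \geq\ \mathrm{ht}\,l^{-1}(\mathfrak{Q}).\]
The depth of the left module $P$ at a prime $\mathfrak{q}$ of $A$ is the minimum of these depths over the $\mathfrak{Q}$ with $l^{-1}(\mathfrak{Q})=\mathfrak{q}$. So it is at least $\mathrm{ht}\,\mathfrak{q}$, and $P$ is left projective by the Auslander--Buchsbaum formula.

Each dual of $P$ is a $C$-module, on which $A$ acts through $r$ and $l$, and is fgp on one side. It is therefore finite over $C$, hence finitely generated on both sides. We conclude by induction.
\end{proof}

\begin{thm}\label{TExact}
Let $\Om$ be right fgp, and suppose that $A$ is
\begin{enumerate}[(I)]
\item von Neumann regular, or
\item a commutative regular domain of finite Krull dimension.
\end{enumerate}
Then a Hopf algebroid of connections exists if and only if $\Om$ is totally dualizable. In case (I), $\HX$ is then initial among all Hopf algebroids of connections. In case (II), the condition holds if and only if every $\Omega^{n}$ is finitely generated as a left module.
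\end{thm}
\begin{proof}
($\Leftarrow$) This is Theorem \ref{THopf}.

($\Rightarrow$) In both cases $A$ is coherent, so each $\Omega^{n}$ is finitely presented as a left module by Lemma \ref{LFP}. In case (II), Lemma \ref{LReg} finishes the proof. In case (I), all $A$-modules are flat, so $\Om$ is biprojective. For any Hopf algebroid $H$, the maps $A\to H$ and $A^{op}\to H$ are injective because of the counit, and hence pure. Thus $H$ is faithfully flat and Theorem \ref{TUniv}(II) applies.
\end{proof}

\section{Antipodes and Twisted Pivotal Calculi}\label{SAnti}
For an automorphism $\theta$ of $A$, let $A_{\theta}$ be the space $A$ with the right $A^{e}$-action $a\triangleleft\ov{b}=ba$, $a\triangleleft b=a\theta(b)$. Equivalently, it is the invertible bimodule $A$ with right action twisted by $\theta$. The link between antipodes and right actions on the base is known, see \cite{BS}, Proposition 3.11 of \cite{KP} and Proposition 4.22 of \cite{KM}. We prove the version that we need.

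\begin{lemma}\label{LAnti}
Let $H$ be a Hopf algebroid. The formula $a\triangleleft h=\epsilon(S(h)a)$ gives a bijection between antipodes $S$ and pairs consisting of an automorphism $\theta$ and a right $H$-action extending the $A^{e}$-action on $A_{\theta}$.
\end{lemma}
\begin{proof}
Given $S$, the formula defines a right action. Applying the counit to (\ref{EqS1}) for $h=b$, and to (\ref{EqS2}) for $h=\ov{b}$, shows that $S$ maps $A$ onto $A^{op}$. So $S(b)=\ov{\theta(b)}$ for an automorphism $\theta$, and the action extends that on $A_{\theta}$. With $\partial(h)=1\triangleleft h$, equation (\ref{EqSplus}) gives
\begin{equation}\label{EqSdef}
S(h)=\ov{\partial(h_{+})}\,h_{-},
\end{equation}
so the action determines $S$.

Conversely, given an action, define $S$ by (\ref{EqSdef}). This makes sense because $\partial(h\ov{a})=a\partial(h)$. From (\ref{EqT1}) we obtain $S(\ov{a})=a$ and
\[\epsilon S(h)=\partial\big(h_{+}\ov{\epsilon(h_{-})}\big)=\partial(h),\qquad\partial S(h)=\partial(h_{+}h_{-})=\theta(\epsilon(h)).\]
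Since $\partial(hg)=\partial(\ov{\partial(h)}g)$, the identities (\ref{EqT2}) give
\[S(hg)=\ov{\partial\big(\ov{\partial(h_{+})}g_{+}\big)}\,g_{-}h_{-}=\ov{\partial(g_{+})}\,g_{-}\,\ov{\partial(h_{+})}\,h_{-}=S(g)S(h).\]
The second identity of (\ref{EqT3}) gives $\Delta S(h)=h_{-}\otimes S(h_{+})$, and the first then gives (\ref{EqS1}).

The mirror construction uses $\partial'=\theta^{-1}\partial$ and $h_{[+]}\odot h_{[-]}=\vartheta^{-1}(1\otimes h)$. It yields a map $S'(h)=\partial'(h_{[+]})h_{[-]}$ which satisfies (\ref{EqS2}) in place of $S^{-1}$. Now (\ref{EqS1}) says that $\vartheta^{-1}(1\otimes S(h))=S(h_{(1)})\odot h_{(2)}$. Hence
\[S'S(h)=\partial'\big(S(h_{(1)})\big)h_{(2)}=\epsilon(h_{(1)})h_{(2)}=h,\]
and $SS'=\id$ by symmetry. So $S$ is an antipode, and $\epsilon(S(h)a)=\partial(\ov{a}h)=a\triangleleft h$ recovers the action.
\end{proof}

Put $\Theta(W)=A_{\theta}\otimes\ppr{W}\otimes A_{\theta}^{-1}$ whenever the double dual exists. This is a strong monoidal functor of $W$.

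\begin{defi}
A \emph{twisted pivotal structure} on a biprojective DGA $\Om$ consists of an automorphism $\theta$ of $A$ and, for each vertex $P$ of $\mathbf{J}$, a bimodule isomorphism $\rho_{P}:P\to\Theta(P)$, the existence of $\ppr{P}$ being part of the requirement. We ask that
\begin{equation}\label{EqRho}
\rho_{W'}f=\Theta(f)\rho_{W}\qquad\text{for every arrow }f:W\to W',
\end{equation}
where $\rho$ is extended to words by tensor products.
\end{defi}
For $\theta=\id$, this makes the vertices of $\mathbf{J}$ pivotal bimodules and its arrows pivotal morphisms in the sense of \cite{G,G2}.

\begin{thm}\label{TAnti}
For a biprojective DGA $\Om$ over any algebra $A$, the following are equivalent:
\begin{enumerate}[(I)]
\item some invertible Hopf algebroid of connections has an antipode;
\item $\Om$ is totally dualizable and $\HX$ has an antipode;
\item $\Om$ has a twisted pivotal structure.
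\end{enumerate}
In this case, antipodes of $\HX$ are in bijection with twisted pivotal structures, and every Hopf algebroid as in (I) factors uniquely through $\HX$.
\end{thm}
\begin{proof}
Clearly (II) implies (I). Let $H$ be as in (I). By Lemma \ref{LAnti} it has a right module $A_{\theta}$, which is free of rank one over $A$ and over $A^{op}$. So $H$ is ample. By Theorem \ref{TUniv}(II), $\Om$ is totally dualizable and there is a unique factorisation $\HX\to H$. Restricting $A_{\theta}$ along it and applying Lemma \ref{LAnti} proves (II).

Under (III), $P$ and $\pr{P}$ are biprojective and $\ppr{P}\cong A_{\theta}^{-1}\otimes P\otimes A_{\theta}$, for each vertex $P$. Conjugation by an invertible bimodule commutes with duals, so $P$ is totally dualizable. It therefore remains to prove the stated bijection for totally dualizable $\Om$.

Let $\mathbf{Q}$ be $\mathbf{J}$ or $\widehat{\mathbf{J}}$, and let $N=A_{\theta}$. By (\ref{EqGen}), a right action of the generators $(x,p)$ of $B(\mathbf{Q})$ on $N$ is a family of bimodule maps
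\[P\otimes N\otimes\pr{P}\to N,\qquad p\otimes n\otimes x\mapsto n\triangleleft(x,p).\]
These transpose to maps $P\otimes N\to N\otimes\ppr{P}$, that is, to maps $\rho_{P}:P\to\Theta(P)$. For a word $P\otimes P'$ we have $n\triangleleft(x'\otimes x,p\otimes p')=(n\triangleleft(x',p'))\triangleleft(x,p)$, which corresponds to $\rho_{P}\otimes\rho_{P'}$. The relation $(\pr{f}(x),w)=(x,f(w))$ corresponds to (\ref{EqRho}). Thus right $B(\mathbf{Q})$-actions on $A_{\theta}$ are the families $\rho$, not necessarily invertible, which satisfy (\ref{EqRho}) for the arrows of $\mathbf{Q}$.

Regard $\Theta(P_{n+1})$ as the left dual of $\Theta(P_{n})$. Then (\ref{EqRho}) for $\ev$ and $\coev$ says that $\rho_{P_{n+1}}$ is inverse to the transpose of $\rho_{P_{n}}$. Hence a family for $\mathbf{J}$ extends to $\widehat{\mathbf{J}}$ exactly when its members are invertible, and the extension is unique. Lemma \ref{LAnti} now gives the bijection.
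\end{proof}

\begin{cor}\label{CAnti}
For a biprojective first order calculus, twisted pivotal structures correspond to triples of an automorphism $\theta$, a bilinear map $\langle\,,\rangle:\Omega^{1}\times\X^{1}\to A$ and a linear map $\Upsilon:\X^{1}\to A$, such that
\begin{gather*}
\langle a\omega,xb\rangle=a\langle\omega,x\rangle\theta(b),\qquad\langle\omega,ax\rangle=\langle\omega\theta(a),x\rangle,\\
\Upsilon(xa)=\Upsilon(x)\theta(a)+\theta(\ev(x\otimes da)),\qquad\Upsilon(ax)=\theta(a)\Upsilon(x)+\langle d\theta(a),x\rangle,
\end{gather*}
and $x\mapsto\langle-,x\rangle$ is a bijection $\X^{1}\to\lHom(\Omega^{1},A)$.
\end{cor}
\begin{proof}
A right action of $B\X^{1}$ on $A_{\theta}$ must have the form
\[\theta(c)\triangleleft(x,\omega)=\langle\omega,cx\rangle,\qquad\theta(c)\triangleleft x=-\Upsilon(cx)\]
for some maps $\langle\,,\rangle$ and $\Upsilon$. Applying one of the relations (\ref{EqGen}), (\ref{EqBX}) to $\theta(c)$ amounts to applying the same relation for $cx$ to $1$. Applied to $1$, the relations are the four displayed equations.

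If the pairing gives a bijection, then $\pr{\Omega^{1}}\cong A_{\theta}^{-1}\otimes(\Omega^{1})^{\vee}\otimes A_{\theta}$, so the calculus is totally dualizable. For such a calculus, the proof of Theorem \ref{TAnti} identifies right actions with families $\rho$, and the bijectivity condition with invertibility of $\rho_{\Omega^{1}}$. Invertibility for the remaining vertices follows from (\ref{EqSeq}) and the five lemma.
\end{proof}
For $\theta=\id$, the pairing is a pivotal structure on $\Omega^{1}$, and the equations for $\Upsilon$ are those of Theorem 4.13 of \cite{G}.

\section{Examples and Counterexamples}\label{SEx}
\begin{ex}{}[Pivotal Calculi]
A pivotal structure on $\Omega^{1}$ identifies $P_{n+2}$ with $P_{n}$. Identifying the corresponding generators turns (\ref{EqPres}) into the four families of inversion relations defining $H\X^{1}$ in \cite{G}. So $H\X^{1}$ is a quotient of $\widehat{H}\X^{1}$. Doing the same for $\Omega^{2}$ shows that $\mathcal{D}\X$ is a quotient of $\HX$, for $\Om$ truncated above degree two.

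The quotient is proper already for $A=\K$, $\Omega^{1}=\K^{2}$ and $d=0$. Here $\sigma_{P_{n}}$ is a matrix $T_{n}$ of operators on $M$, and (\ref{EqPres}) says that $T_{n+1}$ is the inverse of the transpose of $T_{n}$. If $g$ is an invertible operator and $x$ any operator, then $T_{0}=\left(\begin{smallmatrix}g&x\\0&1\end{smallmatrix}\right)$ is totally invertible, with $T_{2}=\left(\begin{smallmatrix}g&gxg^{-1}\\0&1\end{smallmatrix}\right)$. On an $H\X^{1}$-module, the entries of $T_{2}$ are linear combinations of those of $T_{0}$. So if $gxg^{-1}$ is outside the span of $1,g,x$, then $M$, with $\nabla=0$, is not an $H\X^{1}$-module for any pivotal structure.
\end{ex}

\begin{ex}\label{EQuiver}{}[Cyclic Quiver]
Let $A$ be the path algebra of the quiver
\[1\overset{u}{\longrightarrow}2\overset{v}{\longrightarrow}3\overset{w}{\longrightarrow}1,\]
with paths composed from left to right, modulo $vw=wu=0$. It has the basis $e_{1},e_{2},e_{3},u,v,w,uv$. Multiplication gives perfect pairings $e_{3}A\times Ae_{1}\to\K w$ and $e_{1}A\times Ae_{3}\to\K uv$. Thus $(Ae_{i})^{*}\cong e_{i'}A$, where $1'=3$ and $3'=1$. For $i,j\in\{1,3\}$, the biprojective bimodule $P_{ij}=Ae_{i}\otimes_{\K}e_{j}A$ has left dual $Ae_{j}\otimes_{\K}(Ae_{i})^{*}\cong P_{ji'}$.

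Take $\Omega^{1}=P_{13}$ and $da=\xi a-a\xi$, where $\xi=e_{1}\otimes e_{3}$. Since $de_{3}=\xi$, this first order calculus is generated by $dA$. The successive left duals are
\[P_{13},\quad P_{33},\quad P_{31},\quad P_{11},\quad P_{13},\]
of dimensions $4,6,9,6,4$. So Theorem \ref{THopf} gives a Hopf algebroid $\widehat{H}\X^{1}$, although the calculus is not pivotal. As $4\neq9$, it is not even twisted pivotal. By Theorem \ref{TAnti}, no invertible Hopf algebroid of connections has an antipode.

Nor is there a faithfully flat one, so the converse of Theorem \ref{TUniv}(II) fails. Otherwise that theorem would give an $\widehat{H}\X^{1}$-module $I$ which is an injective cogenerator of left $A$-modules. Its intertwinings are bimodule isomorphisms
\[Ie_{i}\otimes_{\K}e_{j}A\cong Ae_{i}\otimes_{\K}e_{j}I\qquad(i,j\in\{1,3\}).\]
So for $i=1,3$ the left module $Ie_{i}$ embeds in a sum of copies of $Ae_{i}$, whose socle is the simple module at $i'$. The simple module at $2$ must then embed in $Ie_{2}$. Being injective, $Ie_{2}$ contains its injective hull $(e_{2}A)^{*}$, and $e_{2}Ae_{3}\neq0$ gives $e_{3}Ie_{2}\neq0$. But the right module $e_{3}I$ embeds in a sum of copies of $e_{3}A$, and $e_{3}Ae_{2}=0$. This is a contradiction.
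\end{ex}

\begin{ex}\label{EFree}{}[Free Algebras]
Let $F=\K\langle x,y\rangle$, and let $R$ be the subalgebra generated by $x,yx,y^{2}$. Every word in $x,y$ is uniquely a product of these generators followed by $1$ or $y$. Hence $R$ is a free algebra, and $F=R\oplus Ry$ is a free left $R$-module of rank two. On the other hand, $F\otimes_{R}\K$, formed with the augmentation of $R$, has as a basis the words ending in neither $x$ nor $y^{2}$. These include all $x^{n}y$, so $F$ is not finitely generated as a right $R$-module.

Define a first order calculus by
\[A=R\times F,\qquad\Omega^{1}=F,\qquad(r,f)\,\omega\,(r',f')=r\omega f',\qquad d(r,f)=f-r.\]
It is biprojective and generated by $d(0,1)=1$. Its dual $\X^{1}$ is $F$, with $A$ acting through $F$ on the left and through $R$ on the right. So $\X^{1}$ is not finitely generated as a right module.

Free algebras are hereditary on both sides, so $A$ is left and right coherent. Any Hopf algebroid of connections would give a mirror half-braiding $\sigma^{\flat}$ on $\X^{1}$. By the mirror of Lemma \ref{LFP}, $\X^{1}$ would be finitely presented as a right module. Therefore \emph{$B\X^{1}$ admits no morphism to any Hopf algebroid over $A$}.
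\end{ex}

\begin{ex}\label{EEnd}{}[Finite Dimensional Algebras]
Let $A$ be finite dimensional. The left modules over the $A^{e}$-ring $\End_{\K}(A)$ are the bimodules $A\otimes_{\K}V$, with morphisms induced by linear maps. Their tensor products and inner homs are those of the spaces $V$, so $\End_{\K}(A)$ is a Hopf algebroid. The trivial connections $d\otimes V$ make it an invertible Hopf algebroid of connections for any right fgp DGA.

If $A$ is a Frobenius algebra, the right module $A^{*}$ is some $A_{\theta}$. By Lemma \ref{LAnti} and Theorem \ref{TAnti}, every biprojective DGA over $A$ is then totally dualizable and $\HX$ has an antipode. This covers finite dimensional Hopf algebras, with no covariance assumption on the calculus.

If $A$ is not self-injective, take the universal first order calculus, which is biprojective. Here $J^{1}\cong A\otimes_{\K}A$, and $\pr{J^{1}}\cong A\otimes_{\K}A^{*}$ is not right projective. By Lemma \ref{LExt}, $\Omega^{1}$ is not totally dualizable. So ampleness cannot be dropped from Theorem \ref{TUniv}(II).
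\end{ex}

\begin{ex}\label{EKron}{}[Kronecker Algebra]
Let $A$ be the path algebra of the quiver with two parallel arrows, and let $T=A^{*}$. As $A$ is hereditary and has no nonzero projective injective module, there is no nonzero left or right linear map $T\to A$. Hence $(T\otimes T)^{*}=\Hom_{A}(T,A)=0$, while $\Hom_{A}(T,T)\cong A\cong\lHom(T,T)$.

The left modules over $H=\End_{\K}(A)\times\End_{\K}(T)$ are the bimodules
\[M=(A\otimes_{\K}V_{0})\oplus(T\otimes_{\K}V_{1}),\]
with morphisms given by pairs of linear maps. Their tensor product is that of graded vector spaces, with degree two discarded. If $N$ corresponds to $(W_{0},W_{1})$, both inner homs of bimodules from $M$ to $N$ correspond to
\[\big(\Hom_{\K}(V_{0},W_{0})\oplus\Hom_{\K}(V_{1},W_{1}),\ \Hom_{\K}(V_{0},W_{1})\big).\]
This is also the inner hom of the truncated graded category. So $H$ is a Hopf algebroid.

Take the pivotal calculus $\Omega^{1}=A$, $d=0$. Setting $\nabla=0$ and letting $\sigma$ be the projection onto degree zero makes $H$ a Hopf algebroid of connections. It is not invertible, so flatness cannot be dropped from Theorem \ref{TUniv}(I).

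No other Hopf algebroid can replace $\widehat{H}\X^{1}$ and be universal without restriction. Indeed, $A^{e}$ is also a Hopf algebroid of connections, with $\nabla=0$ and $\sigma=\id$. Suppose that both it and $H$ factor through a Hopf algebroid of connections $H'$. Then $H'$ has modules $M$ and $N$ with underlying bimodule $T$, such that $\sigma^{M}=0$ and $\sigma^{N}=\id$. Evaluation $\Hom_{A}(M,N)\otimes M\to N$ is a surjective $H'$-linear map, and $\sigma$ vanishes on its source. This forces $\sigma^{N}=0$, a contradiction. In particular, unlike bialgebras \cite{Man}, bialgebroids need not have Hopf envelopes, even when they map to Hopf algebroids.
\end{ex}

\end{document}
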